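\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\mathfrak{T}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Single exponential algorithms for \\ Turaev-Viro invariants at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
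\maketitle

\begin{abstract}
The Turaev-Viro invariants of a 3-manifold form a sequence indexed by a level
$r \geq 3$. On a triangulation with $n$ tetrahedra, the known algorithms take
time $r^{\Theta(n)}$ in the worst case.

We show that the two parameters can be separated. The invariants can be computed
exactly in deterministic time $2^{O(n)}\, r^2 \log^{O(1)} r$, or with
$2^{O(n)} \sqrt{r}\, \log^{O(1)} r$ operations in a cyclotomic field. Both
factors in the first bound are essentially optimal: the answer can occupy
$\Omega(r^2)$ bits for a fixed manifold, and a running time of $2^{o(n)}$ for
$r=4$ would contradict the randomised exponential time hypothesis. The main
tool is a single exponential algorithm that finds a recurrence, with initial
values, for a $q$-hypergeometric multisum. It also applies to coloured Jones
polynomials and to the Kashaev and Witten-Reshetikhin-Turaev invariants.
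\end{abstract}

\section{Introduction}

A basic task in computational topology is to tell 3-manifolds apart, and in
practice this is done with invariants. Some of the most effective are the
\emph{Turaev-Viro invariants} $\tv_{r,q}$ \cite{TV}, which are sums over
colourings of the edges of a triangulation with $r-1$ colours. Small values of
the \emph{level} $r$ are used to build censuses of manifolds \cite{Matveev}.
Large values are expected to reveal geometry: by the volume conjecture of Chen
and Yang \cite{CY}, the growth rate of $\tv_{r,2}$ should give the volume of a
hyperbolic manifold.

For fixed $r$, much is known about the complexity of these invariants. Burton,
Maria and Spreer \cite{BMS} proved that $\tv_{4,1}$ is \#P-hard. They also gave
an algorithm that uses $O(n (r-1)^{6(k+1)} k^2 \log r)$ operations in a
cyclotomic field, for a triangulation with $n$ tetrahedra and a tree
decomposition of width $k$. Later work includes an algorithm for $r=4$
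parameterised by the first Betti number modulo two \cite{MS}, and Galindo's
dichotomy between polynomial time and \#P-hardness for every fixed spherical
fusion category \cite{Galindo}.

The dependence on $r$ is far less understood. Both backtracking and the
treewidth algorithm take time $r^{\Theta(n)}$ in the worst case, and so the
experiments of Maria and Rouill\'e \cite{MR} on the volume conjecture stop near
$r=100$ even on very small triangulations. At the end of \cite{BMS} it is
suggested that a finite description, computed once from the triangulation,
could lead to an algorithm for all $r$. The purpose of this paper is to give
such a description, and to use it to determine how the cost of $\tv_{r,q}$
depends on each of $n$ and $r$.

We write $\Ot(f)$ for $f \log^{O(1)} f$, with an absolute constant in the
exponent. We obtain the following results.

\begin{itemize}
\item
We compute $\tv_{r,q}$ exactly, for any closed triangulation and any $r$ and
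$q$, in
\[ 2^{O(n)} \cdot \Ot(r^2) \]
bit operations (Corollary~\ref{c-tv}). In the cost model of \cite{BMS}, which
counts field operations, the bound is $2^{O(n)} \cdot \Ot(\sqrt{r})$. For a
fixed manifold and large $r$, this is less than the number of colours available
for a single edge. A numerical value with error at most $2^{-r}$ costs
$2^{O(n)} \cdot \Ot(r^{3/2})$ bit operations. All of these algorithms are
deterministic.

\item
We show that neither factor in the displayed bound can be substantially
improved (Theorems~\ref{t-size} and~\ref{t-eth}). There is a manifold whose
invariants take $\Omega(r^2)$ bits to write down in the standard basis, and
under the randomised exponential time hypothesis there is no $2^{o(n)}$
algorithm for $r=4$.

\item
We give a general algorithm for $q$-hypergeometric multisums. From a sum of
size $s$, it produces a linear recurrence and a sufficient set of initial values
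in time $2^{O(s)}$ (Theorem~\ref{t-rec}). This is our finite description. It
also yields a recurrence for the coloured Jones polynomials of any link in
single exponential time, and the running times above for the Kashaev and
Witten-Reshetikhin-Turaev invariants (Corollary~\ref{c-links}).
\end{itemize}

The \emph{existence} of recurrences for such sums is due to Wilf and Zeilberger
\cite{WZ}, and was brought into quantum topology by Garoufalidis and L\^e
\cite{GL}. Recurrences are also known to be useful for evaluation. Garoufalidis
and Koutschan \cite{GK} use guessed recurrences to compute Kashaev invariants of
some pretzel knots in linear time, and Bostan and Yurkevich \cite{BY} compute
the $N$th term of a given recurrence in $\Ot(\sqrt N)$ operations when its
leading coefficient does not vanish. What is new here is that the recurrence
and its initial values can always be found in single exponential time, and that
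the steps at which it degenerates at a root of unity can be crossed within the
same budget. The initial values are a real issue: we may need exponentially
many, and direct summation would then cost $2^{\Theta(n^2)}$.

Our method deforms the sum into one whose difference equations are easy to
reduce, and removes the deformation at the end. This strategy is borrowed from
the work of Bostan, Lairez and Salvy on rational integrals \cite{BLS}, and from
the point counting algorithms of Lauder \cite{Lauder} and Harvey \cite{Harvey}.
The constants hidden in $2^{O(n)}$ are large, and we have not implemented the
algorithm.

\section{Preliminaries} \label{s-prelim}

Throughout, $\tri$ is a generalised triangulation of a closed 3-manifold, that
is, a set of $n$ tetrahedra whose faces are glued in pairs. The manifold need
not be orientable. If $\tri$ has $v$ vertices, then it has $n+v \leq 6n$ edges
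and $2n$ triangles. We write $\N = \{0,1,2,\ldots\}$.

\subsection{The Turaev-Viro invariants}

We follow the conventions of \cite{BMS}, with colours doubled so that they are
integers. Let $r \geq 3$ and $0<q<2r$ with $\gcd(r,q)=1$, and put
$\zeta = e^{i\pi q/r}$. Then $\zeta^2$ has order $r$, and $\zeta$ has order $r$
or $2r$. Set $[j] = (\zeta^j-\zeta^{-j})/(\zeta-\zeta^{-1})$ and
$[y]! = [1][2]\cdots[y]$, with $[0]!=1$.

A \emph{colouring} assigns a number $\phi(e) \in \{0,\ldots,r-2\}$ to each edge
$e$. For a triangle $f$, let $A_f$ be half the sum of the colours on its three
sides. The colouring is \emph{admissible} if every $A_f$ is an integer and
$\phi(e) \leq A_f \leq r-2$ for every side $e$ of $f$. In a tetrahedron, each of
the three pairs of opposite edges leaves four other edges; let $B_1,B_2,B_3$ be
the half-sums of these sets of four colours.

Given an admissible colouring, each vertex has weight
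$-(\zeta-\zeta^{-1})^2/(2r)$, and each edge $e$ has weight
$(-1)^{\phi(e)}[\phi(e)+1]$. A triangle $f$ and a tetrahedron $\Delta$ have
weights
\[
(-1)^{A_f}\,\frac{\prod_{e \subset f}[A_f-\phi(e)]!}{[A_f+1]!}
\qquad\text{and}\qquad
\sum_z \frac{(-1)^z\,[z+1]!}
 {\prod_{f \subset \Delta}[z-A_f]!\ \prod_{l=1}^3 [B_l-z]!}
\]
respectively. The products run over the three sides of $f$ and the four faces
of $\Delta$, and $z$ runs over the integers with
$\max A_f \leq z \leq \min B_l$. The invariant $\tv_{r,q}(\tri)$ is the sum,
over all admissible colourings, of the product of all weights. It depends only
on the underlying manifold \cite{TV}.

\subsection{Hypergeometric sums}

Since the letter $q$ is taken, we call our indeterminate $x$. For integers
$c \geq 1$ and $y \geq 0$ we write $(y)_c = \prod_{j=1}^{y}(1-x^{cj})$.

\begin{definition}
A \emph{hypergeometric sum} is a sequence $F_0,F_1,\ldots \in \Q(x)$ presented
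in the form
\begin{equation} \label{e-sum}
F_N(x) = \sum_{\substack{y \in \{0,\ldots,N\}^d \\
   \ell_1(y,N)=\cdots=\ell_k(y,N)=0}}
   x^{Q(y,N)} \prod_{i=1}^d \sigma_i^{y_i}\,(y_i)_c^{\,e_i}.
\end{equation}
Here $\sigma_i = \pm1$ and $e_i \in \{-1,0,1\}$, the $\ell_j$ are affine forms
with integer coefficients, and $Q$ is an integer-valued polynomial of degree at
most two. The \emph{size} $s$ of the sum is $c(d+k+1)$ plus the sum of the
absolute values of all coefficients of $Q,\ell_1,\ldots,\ell_k$.
\end{definition}

\begin{lemma} \label{l-encode}
From $\tri$ one can construct in polynomial time a hypergeometric sum with
$c=2$ and size $O(n)$ such that, for all $r$ and $q$,
\[ \tv_{r,q}(\tri) =
   \Bigl(\frac{\zeta-\zeta^{-1}}{2r}\Bigr)^{v} F_{r-1}(\zeta). \]
\end{lemma}

\begin{proof}
Write $[\phi(e)+1] = [\phi(e)+1]!/[\phi(e)]!$, and expand the product of the
tetrahedron weights, so that each tetrahedron has its own index $z$. Introduce
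one variable $y_i$ for the argument of each factorial: two per edge, four per
triangle and eight per tetrahedron. Put $e_i=1$ for numerators and $e_i=-1$ for
denominators. Every variable is an affine function of a bounded number of the
variables $\phi(e)$ and $z+1$, with bounded coefficients in $\frac12\Z$.
Doubling these relations gives $O(n)$ equations $\ell_j=0$ of bounded size.

In a tetrahedron, each difference $B_l-A_f$ equals $A_{f'}-\phi(e)$ for some
face $f'$ and some side $e$ of $f'$. Hence, for an admissible colouring, the
seven arguments in the denominator are at most $r-2$. Since $[r]=0$, we may
discard the terms with $z+1 \geq r$. The remaining terms correspond bijectively
to the solutions of our equations in $\{0,\ldots,r-1\}^d$: admissibility and the
range of $z$ say precisely that all of the variables are integers in this range.

The seven arguments in the denominator of a tetrahedron add up to $z$, and the
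number of triangles is even. Therefore the choice $\sigma_i=e_i$ gives every
term its correct sign. Also $\sum_i e_iy_i = (n+v)-2n+n = v$, since edges,
triangles and tetrahedra contribute $1$, $-1$ and $1$ respectively. Finally,
\[ [y]! = (\zeta^{-1}-\zeta)^{-y}\,\zeta^{-y(y+1)/2}\,(y)_2\big|_{x=\zeta}. \]
We take $Q = -\sum_i e_i\,y_i(y_i+1)/2$, and combine the leftover factor
$(\zeta^{-1}-\zeta)^{-v}$ with the vertex weights.
\end{proof}

\subsection{Exact arithmetic} \label{s-arith}

Let $\omega$ be a primitive $R$th root of unity. As in \cite{BMS}, to compute an
element of $\Q(\omega)$ \emph{exactly} means to list its rational coordinates in
the basis $1,\omega,\ldots,\omega^{\varphi(R)-1}$. \emph{Time} always means bit
operations. When we count \emph{field operations} instead, we include tests for
zero.

We use standard facts from computer algebra \cite{GG}. Polynomials over any
commutative ring can be multiplied in quasi-linearly many ring operations. By
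Kronecker substitution, dense integer polynomials in a bounded number of
variables can be multiplied in quasi-linear time.

Call an integer polynomial in at most four variables \emph{$E$-bounded} if its
total degree and the bit lengths of its coefficients are at most $E$. Consider
matrices with at most $E$ rows and columns and with $E$-bounded entries. A
product of at most $E$ such matrices, a determinant, an adjugate, and a non-zero
polynomial vector in the kernel (if there is one) can all be computed in time
$E^{O(1)}$, and the results are $E^{O(1)}$-bounded. We apply these facts with
$E=2^{O(s)}$, nested only a constant number of times.

\section{A finite description for all levels} \label{s-rec}

In this section we fix a hypergeometric sum of size $s$, and find a recurrence
for it. The algorithm is a form of dynamic programming. Instead of storing a
number for each partial colouring, we store \emph{moments} of the summand of
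degree $O(s)$. There are only $2^{O(s)}$ of these, however large $N$ may be. We
first modify the summand so that the moments satisfy a closed system of
equations, and then give the algorithm.

\subsection{Removing the linear constraints}

Introduce new variables $y_0$ and $y_1',\ldots,y_d'$. Replace $N$ by $y_0$ in
$Q$ and in the forms $\ell_j$, and add the $d$ forms $y_i+y_i'-y_0$ to the list.
Let $I$ index the $2d+1$ variables that we now have, let a disjoint set $J$
index the $k+d$ forms, and put $g=d+1$. We write $|\cdot|$ for the sum of the
coordinates of a non-negative vector. The terms of $F_N$ then correspond to the
points $y_I \in \N^I$ with $|y_I| = gN$ at which all of the forms vanish.

Next introduce a further variable $y_j$ for each $j \in J$, giving
$m = |I|+|J|$ variables $y=(y_I,y_J)$ in total. For all new variables we set
$\sigma_i=1$ and $e_i=0$. For $y \in \N^m$ and $K \in \N$, define
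\begin{gather*}
\widehat Q(y) = Q(y_I) + \sum_{j \in J} y_j\,\ell_j(y_I), \qquad
w(y) = x^{\widehat Q(y)} \prod_{i \in I \cup J} \sigma_i^{y_i}(y_i)_c^{\,e_i}, \\
G_K(t) = \sum_{y \in \N^m,\ |y_I|=K} t^{|y_J|}\,w(y) \ \in\ \Q(x)[[t]].
\end{gather*}

\begin{lemma} \label{l-pole}
The series $G_K(t)$ is a rational function of $t$. The function
$(1-t)^{|J|}\,G_{gN}(t)$ is regular at $t=1$, where its value is $F_N$.
\end{lemma}

\begin{proof}
Summing the geometric series in each $y_j$ gives the finite sum
\begin{equation} \label{e-geom}
G_K(t) = \sum_{|y_I|=K} w(y_I,0) \prod_{j \in J} \frac{1}{1-t\,x^{\ell_j(y_I)}}.
\end{equation}
At $t=1$, the function $(1-t)/(1-tx^a)$ equals $1$ if $a=0$, and $0$ otherwise.
\end{proof}

The gain is that the variables now interact only through the quadratic exponent
$\widehat Q$.

\subsection{A deformation and its moments}

\begin{notation}
Let $z=(z_i)_{i \in I \cup J}$ be indeterminates. The \emph{degree} of a Laurent
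monomial $z^\mu$ is $\sum_i|\mu_i|$, and $\deg P$ is the largest degree of a
monomial in the Laurent polynomial $P$. We write $P(x^y)$ for the result of
substituting $z_i = x^{y_i}$ for all $i$, and $\tau_iP$ for the result of
replacing $z_i$ by $xz_i$. The $i$th unit vector is $\unit_i$, and
$Z = \prod_{i \in I} z_i$.
\end{notation}

The difference $\widehat Q(y+\unit_i)-\widehat Q(y)$ is an affine function of
$y$ with integer coefficients, say $b_i + \mu^{(i)}\cdot y$. Hence
\begin{equation} \label{e-ratio}
(1-x^{c(y_i+1)})\,w(y+\unit_i) = \beta_i(x^y)\,w(y),
\quad\text{where}\quad
\beta_i = \sigma_i\,x^{b_i} z^{\mu^{(i)}} (1-x^cz_i^c)^{1+e_i}.
\end{equation}
Put
\[ a_i = \max\{c+1,\ \deg\beta_i\}, \qquad D = m+\sum_i a_i. \]
The degrees of the monomials $z^{\mu^{(i)}}$ add up to at most twice the sum of
the absolute values of the coefficients of $\widehat Q$. Therefore $D=O(s)$, and
the number $S$ of Laurent monomials of degree at most $D$ satisfies
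\[ S \leq 2^m\binom{D+m}{m} \leq 2^{D+2m} = 2^{O(s)}. \]

Equation~\eqref{e-ratio} allows us to trade $1-z_i^c$ for $\beta_i$ inside a
sum, but this may increase degrees. We repair this by raising the degree of
$1-z_i^c$ artificially.

\begin{definition}
Let $\eps$ be a new indeterminate, and set
\[ \gamma_i(z_i) = 1+\eps\,(z_i^{a_i-c}+z_i^{-a_i}), \qquad
   \alpha_i(z_i) = (1-z_i^c)\,\gamma_i(z_i). \]
The \emph{deformed summand} is
$w_\eps(y) = w(y)\big/\prod_i\prod_{l=1}^{y_i}\gamma_i(x^l)$. For a Laurent
polynomial $P$ in $z$ over $\Q(x,\eps)$, we define the \emph{moment}
\[ \lambda_K(P) = \sum_{y \in \N^m,\ |y_I|=K} t^{|y_J|}\,w_\eps(y)\,P(x^y)
   \ \in\ \Q(x,\eps)[[t]]. \]
Let $\Lambda_K$ be the column vector of the $S$ moments $\lambda_K(z^\mu)$ with
$\deg z^\mu \leq D$, with $\lambda_K(1)$ listed first.
\end{definition}

Each coefficient of $\lambda_K(P)$ is a finite sum. The coefficients of
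$\lambda_K(1)$ are regular at $\eps=0$, and setting $\eps=0$ gives $G_K(t)$.

\begin{lemma} \label{l-rel}
For every $P$ and every $K \geq 1$, we have
\begin{align*}
\lambda_K\bigl((Z-x^K)P\bigr) &= 0, \\
\lambda_K(\alpha_iP) &= \lambda_{K-1}(\beta_i\cdot\tau_iP) && \text{for } i \in I,\\
\lambda_K(\alpha_iP) &= t\,\lambda_{K}(\beta_i\cdot\tau_iP) && \text{for } i \in J.
\end{align*}
\end{lemma}

\begin{proof}
The first identity holds because $Z(x^y)=x^K$ whenever $|y_I|=K$. For the other
two, note that $\alpha_i(1)=0$, so only points of the form $y+\unit_i$ with
$y \in \N^m$ contribute to $\lambda_K(\alpha_iP)$. By \eqref{e-ratio},
\[ w_\eps(y+\unit_i)\,\alpha_i(x^{y_i+1})\,P(x^{y+\unit_i})
   = w_\eps(y)\,\beta_i(x^y)\,(\tau_iP)(x^y). \]
Passing from $y+\unit_i$ to $y$ lowers $|y_I|$ by one if $i \in I$, and lowers
$|y_J|$ by one if $i \in J$.
\end{proof}

Each $\alpha_i$ involves a single variable. This gives a Nullstellensatz with
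exactly the degree bounds that we need.

\begin{lemma} \label{l-null}
Let $u$ be an indeterminate. There is a non-zero polynomial
$\chi \in \Z[\eps^{\pm1},u]$ such that every Laurent monomial $P$ of degree at
most $D$ satisfies an identity
\[ \chi(u)\,P = (Z-u)\,P_* + \sum_{i \in I \cup J}\alpha_iP_i,
   \qquad \deg P_i \leq D-a_i, \]
where $P_*$ and the $P_i$ are Laurent polynomials in $z$ over
$\Z[\eps^{\pm1},u]$. All of these can be computed in time $2^{O(s)}$.
\end{lemma}

\begin{proof}
Since $a_i>c$, the highest and lowest terms of $\alpha_i$ are $-\eps z_i^{a_i}$
and $\eps z_i^{-a_i}$. We can therefore divide any power $z_i^l$ by $\alpha_i$
over $\Z[\eps^{\pm1}]$. If $l \geq a_i$ we repeatedly cancel the highest term,
and if $l<-a_i$ we repeatedly cancel the lowest term, until all exponents lie in
$[-a_i,a_i-1]$. The exponents of the quotient lie in $[0,l-a_i]$ or
$[l+a_i,-1]$ respectively; for all other $l$ the quotient is zero. In every case
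the remainder has degree at most $|l|$, and the quotient is zero or has degree
at most $|l|-a_i$.

Apply this to the variables of a monomial one after another, and extend
linearly. For each $P$ with $\deg P \leq D$ we obtain
\begin{equation} \label{e-div}
P = \rem(P) + \sum_i \alpha_iP_i, \qquad \deg P_i \leq D-a_i.
\end{equation}
Here $\rem$ is a linear projection onto the span $\mathcal B$ of the monomials
$z^\mu$ with $-a_i \leq \mu_i < a_i$ for all $i$. Elements of $\mathcal B$ have
degree at most $D-m$, so their products with $Z$ have degree at most $D$.

Let $\Pi$ be the endomorphism $P \mapsto \rem(ZP)$ of $\mathcal B$. Its matrix
has entries in $\Z[\eps^{\pm1}]$. Put
\[ \chi(u) = \det(\Pi-u), \qquad P_* = \adj(\Pi-u)\,\rem(P). \]
Then $\chi(u)P-(Z-u)P_*$ has degree at most $D$, and its remainder is
$\chi(u)\rem(P)-(\Pi-u)P_*=0$. Applying \eqref{e-div} to it gives the identity.

Each division in one variable takes $O(D)$ steps. Hence, after clearing a power
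of $\eps$, the linear maps in \eqref{e-div} are given by matrices with at most
$S$ rows and columns and with $s^{O(1)}$-bounded entries. The running time now
follows from Section~\ref{s-arith}.
\end{proof}

\begin{proposition} \label{p-transfer}
In time $2^{O(s)}$ one can compute a polynomial $\delta(u)$ and an $S \times S$
matrix $T(u)$, both over $\Z[x,\eps,t]$ and $2^{O(s)}$-bounded, such that
\[ \delta(x^K)\,\Lambda_K = T(x^K)\,\Lambda_{K-1} \qquad\text{for all } K \geq 1. \]
Moreover, $\delta(x^K)$ is invertible in $\Q(x,\eps)[[t]]$ for all $K \geq 1$.
\end{proposition}

\begin{proof}
Substitute $u=x^K$ in Lemma~\ref{l-null} and apply $\lambda_K$. By
Lemma~\ref{l-rel},
\[ \chi(x^K)\,\lambda_K(P) = \sum_{i \in I}\lambda_{K-1}(\beta_i\cdot\tau_iP_i)
   + t\sum_{i \in J}\lambda_K(\beta_i\cdot\tau_iP_i). \]
The crucial point is that $\deg(\beta_i\cdot\tau_iP_i) \leq a_i+(D-a_i)=D$, so
no new moments appear. Letting $P$ range over the $S$ monomials, we obtain
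\[ \bigl(\chi_1(x^K)-t\,T_J(x^K)\bigr)\Lambda_K = T_I(x^K)\,\Lambda_{K-1}. \]
Here $T_I(u)$ and $T_J(u)$ are matrices over $\Z[x,\eps,u]$ that do not depend
on $K$, and $\chi_1$ is $\chi$ times a monomial in $x$ and $\eps$ that clears
all negative exponents. We take $\delta = \det(\chi_1-tT_J)$ and
$T = \adj(\chi_1-tT_J)\,T_I$.

At $t=0$ we have $\delta(x^K) = \chi_1(x^K)^S$. This is non-zero for $K \geq 1$,
because $\chi$ is a non-zero polynomial whose coefficients do not involve $x$.
\end{proof}

\subsection{Computing the recurrence}

It remains to eliminate the auxiliary moments and the parameters $\eps$ and $t$.

\begin{algorithm} \label{a-rec}
Given a hypergeometric sum, proceed as follows.
\begin{enumerate}
\item Compute $\delta$ and $T$ as in Proposition~\ref{p-transfer}. For
$0 \leq j \leq S$, let $Y_j(u)$ be the first row of the matrix
\[ \Bigl(\prod_{l=gj+1}^{gS}\delta(x^lu)\Bigr)\;
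   T(x^{gj}u)\cdots T(x^2u)\,T(xu). \]

\item These are $S+1$ vectors of length $S$. Find
$p_0,\ldots,p_S \in \Z[x,\eps,t,u]$, not all zero, with $\sum_j p_jY_j=0$.

\item Divide the $p_j$ by the largest power of $\eps$ that divides them all, and
set $\eps=0$. Then divide them by the largest power of $1-t$ that divides them
all, and set $t=1$. Replace $u$ by $u^g$. Let $\rho$ be the largest index with
$p_\rho \neq 0$, and put $N_0 = 1+\deg_x p_\rho$.

\item For each $N<N_0+\rho$, put $K=gN$ and choose an integer $A=O(s(K+1))$ such
that $|\ell_j(y_I)| \leq A$ for all $j$ whenever $|y_I|=K$. Let
\[ H(t) = \prod_{a=-A}^{A}(1-tx^a)^{|J|}. \]
Working modulo $t^{1+\deg H}$, compute the first entry of
\[ H(t)\cdot\frac{T(x^K)\cdots T(x)\,\Lambda_0}{\delta(x^K)\cdots\delta(x)}. \]
In the resulting polynomial in $t$, set $\eps=0$ and then $t=1$. Divide by
$\prod_{0<|a|\leq A}(1-x^a)^{|J|}$, and record the result as $F_N$.
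\end{enumerate}
\end{algorithm}

We first check steps 1--3. By Proposition~\ref{p-transfer}, for all $K \geq 0$,
\[ Y_j(x^K)\,\Lambda_K =
   \Bigl(\prod_{l=1}^{gS}\delta(x^{K+l})\Bigr)\lambda_{K+gj}(1). \]
The product is non-zero and does not depend on $j$. Thus after step~2 we have
$\sum_j p_j|_{u=x^K}\,\lambda_{K+gj}(1)=0$. This relation survives division by a
power of $\eps$, and setting $\eps=0$ turns it into a relation between the
rational functions $G_{K+gj}(t)$. Now take $K=gN$, divide by the power of $1-t$
from step~3, multiply by $(1-t)^{|J|}$, and set $t=1$. Lemma~\ref{l-pole} shows
that the final polynomials $p_j \in \Z[x,u]$ satisfy
\begin{equation} \label{e-rec}
\sum_{j=0}^{\rho} p_j(x,x^N)\,F_{N+j}(x) = 0 \qquad\text{for all } N \geq 0.
\end{equation}
The two divisions ensure that the $p_j$ never all become zero. If $N \geq N_0$,
then distinct monomials of $p_\rho$ give distinct powers of $x$ under $u=x^N$,
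and so $p_\rho(x,x^N) \neq 0$.

In step~4, setting $\eps=0$ gives $H\,G_K$ modulo $t^{1+\deg H}$. By
\eqref{e-geom}, $H\,G_K$ is a polynomial in $t$ of degree at most $\deg H$, so
the truncation loses nothing. By Lemma~\ref{l-pole}, the recorded value is
indeed $F_N$.

We turn to the running time. Steps 1--3 take time $2^{O(s)}$ by
Section~\ref{s-arith}. In particular $N_0$, $\rho$, $K$ and $\deg H$ are all
$2^{O(s)}$. Step~4 needs $\Lambda_0$, and for $K=0$ the variables decouple:
\[ \lambda_0(z^\mu) = x^{Q(0)} \prod_{j \in J}\ \sum_{y \geq 0}
   \frac{t^y\,x^{y(\ell_j(0)+\mu_j)}}{\gamma_j(x)\cdots\gamma_j(x^y)}. \]
After truncation, these series have a common denominator equal to a power of $x$
times $\prod_{j \in J}\prod_{l=1}^{\deg H}\gamma_j(x^l)$, and their numerators
are $2^{O(s)}$-bounded. Dividing by $\delta(x^K)\cdots\delta(x)$ modulo
$t^{1+\deg H}$ amounts to solving a non-singular triangular system of dimension
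$1+\deg H$ over $\Z[x,\eps]$. Each resulting coefficient is regular at $\eps=0$,
and we evaluate it there after cancelling a power of $\eps$. So step~4 also
takes time $2^{O(s)}$, and we have proved:

\begin{theorem} \label{t-rec}
Given a hypergeometric sum of size $s$, Algorithm~\ref{a-rec} runs in time
$2^{O(s)}$. It computes polynomials $p_0,\ldots,p_\rho \in \Z[x,u]$ satisfying
\eqref{e-rec}, an integer $N_0$ such that $p_\rho(x,x^N) \neq 0$ for all
$N \geq N_0$, and the values $F_0,\ldots,F_{N_0+\rho-1}$ as quotients of integer
polynomials. The numbers $\rho$ and $N_0$ are $2^{O(s)}$, and all of the
polynomials are $2^{O(s)}$-bounded.
\end{theorem}

These data determine the whole sequence $(F_N)$. By Lemma~\ref{l-encode}, a
single computation of length $2^{O(n)}$ therefore describes $\tv_{r,q}(\tri)$
for every $r$ and $q$.

\section{Algorithms at a root of unity} \label{s-eval}

Let $\omega$ be a primitive $R$th root of unity with $R \geq 2$, and suppose
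that $N$ is less than the order of $\omega^c$. Then $N<R$, and no factor
$(y_i)_c$ in \eqref{e-sum} vanishes at $\omega$, so $F_N$ is regular there. Our
goal is to compute $F_N(\omega)$.

\subsection{Singular steps}

Write $p=p_\rho$. If $N \geq N_0$ and $\rho=0$ then $F_N=0$, and we are done. If
$N \geq N_0$ and $\rho \geq 1$, put $V_j = (F_j,\ldots,F_{j+\rho-1})^{\mathsf T}$.
The recurrence reads $p(x,x^j)V_{j+1} = C(x,x^j)V_j$, for a matrix $C$ whose
non-zero entries are among the $\pm p_l$. Write $V_{N_0} = V_*/W_*$ with a
common denominator $W_* \in \Z[x]$. Then $F_N=U/W$, where
\begin{equation} \label{e-prod}
U = \text{first entry of } C(x,x^{N-1})\cdots C(x,x^{N_0})\,V_*,
\qquad W = W_*\prod_{j=N_0}^{N-1}p(x,x^j).
\end{equation}
If $N<N_0$ we use the same notation, with $V_*/W_*=F_N$ and empty products. Fix
$E=2^{O(s)}$ with $E \geq \max\{2,s,\rho\}$ such that $p$, $C$, $V_*$ and $W_*$
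are $E$-bounded.

The polynomial $W$ is non-zero, but it may vanish at $\omega$. We therefore
substitute $x=\omega(1+h)$, and write $U_i,W_i \in \Z[\omega]$ for the
coefficients of $h^i$ in $U$ and $W$. Let $\nu$ be the least index with
$W_\nu \neq 0$. Since $F_N$ is regular at $\omega$,
\[ F_N(\omega) = U_\nu/W_\nu. \]

To control this quotient we use the following consequence of the theorem of
Baker and W\"ustholz on linear forms in logarithms \cite{BW}. \emph{If $\xi$ is
an algebraic number whose degree and logarithmic height are $O(E)$, and
$\eta \neq \xi$ is an $R$th root of unity, then}
\begin{equation} \label{e-baker}
|\xi-\eta| \geq R^{-E^{O(1)}},
\end{equation}
\emph{with effective constants.} Indeed, we may assume $|\xi-\eta|<1/2$. Then
$R\log(\xi/\eta)$ is a non-zero linear form in $\log\xi$ and $\log(-1)$ with
integer coefficients of size $O(R)$, and their theorem bounds its modulus below
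by $R^{-E^{O(1)}}$.

\begin{lemma} \label{l-sing}
There are effective bounds $\kappa=E^{O(1)}$ and $b = E^{O(1)}R\log R$ such that
$\nu<\kappa$, and every Galois conjugate of $W_\nu$ has modulus at least
$2^{-b}$.
\end{lemma}

\begin{proof}
Let $\eta$ be any primitive $R$th root of unity. We claim that
\begin{equation} \label{e-good}
|p(\eta,\eta^j)| \geq R^{-E^{O(1)}}
\quad\text{for all but at most $2E^2$ values } j \in \{0,\ldots,R-1\}.
\end{equation}
This is vacuous if $R \leq 2E^2$. Otherwise $\eta$ has degree
$\varphi(R) \geq \sqrt{R/2} > E$. Let $a(x)$ be the leading coefficient of $p$
as a polynomial in $u$; then $a(\eta) \neq 0$. The roots of $a$ have degree and
logarithmic height $O(E)$, so \eqref{e-baker} gives
$|a(\eta)| \geq R^{-E^{O(1)}}$. Distinct $R$th roots of unity are at least $4/R$
apart, so each of the at most $E$ roots of $p(\eta,u)$ lies within $1/R$ of at
most one $\eta^j$. For all other $j$ we have
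$|p(\eta,\eta^j)| \geq |a(\eta)|R^{-E}$. This proves the claim.

Each factor of $W$ in \eqref{e-prod} is a non-zero polynomial
$\sum_l c_lx^{n_l}$ with at most $(E+1)^2$ terms and with degree at most $ER$.
Its order of vanishing at $\omega$ is less than its number of terms. This is a
classical observation: otherwise the equations
$\sum_l c_l\,\omega^{n_l}n_l^{\,i}=0$ for $i=0,1,\ldots$ would give a singular
Vandermonde matrix. By \eqref{e-good}, at most $2E^2+1$ factors vanish at
$\omega$ at all. So we can take $\kappa=(2E^2+1)(E+1)^2$.

The number $W_\nu$ is the product of the lowest non-zero coefficients in $h$ of
the factors. Such a coefficient has the form
$\sum_l c_l\,\omega^{n_l}\binom{n_l}{i}$ with $i<\kappa$, so all of its
conjugates have modulus at most $R^{E^{O(1)}}$. Its norm is a non-zero integer,
so all of its conjugates have modulus at least $R^{-R\,E^{O(1)}}$. To bound the
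image of $W_\nu$ under $\omega \mapsto \eta$, use this estimate for $W_*$ and
for the exceptional $j$ in \eqref{e-good}, and use \eqref{e-good} for the fewer
than $R$ remaining factors.
\end{proof}

\subsection{Running times}

\begin{theorem} \label{t-eval}
Suppose we are given a hypergeometric sum of size $s$, a primitive $R$th root of
unity $\omega$, and an integer $N \geq 0$ less than the order of $\omega^c$.
Then $F_N(\omega)$ can be computed deterministically:
\begin{enumerate}[(i)]
\item in $2^{O(s)}\cdot\Ot(\sqrt R)$ field operations in $\Q(\omega)$;
\item as a complex number with error at most $2^{-R}$, in time
$2^{O(s)}\cdot\Ot(R^{3/2})$;
\item exactly, in time $2^{O(s)}\cdot\Ot(R^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We run Algorithm~\ref{a-rec}. By Lemma~\ref{l-sing}, it then suffices to find
$U$ and $W$ modulo $h^\kappa$ and to perform one division. We describe the
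matrix product for $U$; the product for $W$ is the $1\times1$ case.

(i) We apply the baby-step giant-step method of \cite{BY} over the ring
$\Q(\omega)[h]/(h^\kappa)$, in which $x=\omega(1+h)$ is a unit. Let
$L=\lceil\sqrt R\,\rceil$. Using a balanced product tree, compute
\[ P(u) = C(x,x^{N_0+L-1}u)\cdots C(x,x^{N_0}u), \]
which has degree at most $EL$ in $u$. Next evaluate $P$ at $u=x^{Li}$ for
$0 \leq i<L$. By the identity $ij=\binom{i+j}{2}-\binom i2-\binom j2$, this takes
one polynomial multiplication per matrix entry, together with scalings by powers
of $x$. The product in \eqref{e-prod} consists of at most $L$ of these values and
fewer than $L$ leftover factors, and we multiply them using a second product
tree. The total is $E^{O(1)}\Ot(L)$ field operations.

(ii) We run the same procedure in $\C[h]/(h^\kappa)$ with fixed-point numbers.
Measure a polynomial matrix by the sum of the moduli of all of its coefficients;
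this norm is submultiplicative. Each factor $C$, and each power
$x^j=\omega^j(1+h)^j$ that we use, has norm at most $R^{E^{O(1)}}$. After
enlarging $b$ by a factor $E^{O(1)}$, we may therefore assume that $b \geq R$
and that every operand has norm at most $2^b$.

The procedure has $O(\log R)$ rounds of multiplications, and each round
magnifies errors by at most $2^{O(b)}$. So a precision of $O(b\log R)$ bits
gives all $U_i$ and $W_i$ with $i<\kappa$ to within $2^{-5b}$. By
Lemma~\ref{l-sing}, this identifies $\nu$ and gives $U_\nu/W_\nu$ to within
$2^{-R}$. Each round handles $E^{O(1)}L$ numbers of $O(b\log R)$ bits, and takes
time $E^{O(1)}\Ot(R^{3/2})$ by Kronecker substitution.

(iii) We compute \eqref{e-prod} using a single balanced product tree over the
ring $\Z[X,h]/(X^R-1,\,h^\kappa)$, with $x=X(1+h)$. By the same norm estimate, a
product of $l$ consecutive factors occupies $E^{O(1)}\,l\,R\log R$ bits. Each of
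the $O(\log R)$ layers of the tree therefore takes time $E^{O(1)}\Ot(R^2)$. This
expresses each $U_i$ and $W_i$ as a polynomial in $\omega$ of degree less than
$R$, with integer coefficients of $O(b)$ bits.

The division needs care, since $1/W_\nu$ may be too large to write down. Let $r'$
be the order of $\omega^c$. At $x=\omega$, every $(y)_c$ with $y \leq N$ divides
$(r'-1)_c=r'$ in $\Z[\omega]$, and $r'$ divides $R$. Hence
$f = R^dF_N(\omega)$ lies in $\Z[\omega]$. Write $f_\eta$ for its conjugate
under $\omega \mapsto \eta$. The traces
$\Tr(f\omega^{-j}) = \sum_\eta f_\eta\,\eta^{-j}$ are integers, and
\[ f = \frac1R\sum_{j=0}^{R-1}\Tr(f\omega^{-j})\,\omega^j. \]
A numerical Fourier transform of length $R$ at precision $O(b)$ takes time
$\Ot(Rb)$, by the identity used in (i). We use such transforms to evaluate all
conjugates of the $U_i$ and $W_i$. By Lemma~\ref{l-sing}, this identifies $\nu$
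and gives every $f_\eta$ to within $1/(4R)$. One more transform, followed by
rounding, gives the traces exactly.

Finally we reduce modulo the cyclotomic polynomial $\Phi_R$. Both $\Phi_R$ and
$\Psi=(X^R-1)/\Phi_R$ have coefficients of modulus at most $2^R$, and can be
computed from their roots in time $\Ot(R^2)$. The quotient of a polynomial $P$
by $\Phi_R$ equals the quotient of $P\Psi$ by $X^R-1$, so the reduction takes two
further multiplications.
\end{proof}

Now take $\omega=\zeta$, $c=2$ and $N=r-1$, so that $R \in \{r,2r\}$. The
prefactor in Lemma~\ref{l-encode} has modulus at most one, and multiplying by it
fits within each of the three bounds. This gives our main result.

\begin{corollary} \label{c-tv}
Given a triangulation $\tri$ of a closed 3-manifold with $n$ tetrahedra, and
given $r$ and $q$, one can deterministically compute $\tv_{r,q}(\tri)$:
\begin{enumerate}[(i)]
\item in $2^{O(n)}\cdot\Ot(\sqrt r)$ field operations in $\Q(\zeta)$;
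\item with error at most $2^{-r}$, in time $2^{O(n)}\cdot\Ot(r^{3/2})$;
\item exactly, in time $2^{O(n)}\cdot\Ot(r^2)$.
\end{enumerate}
All implied constants are absolute.
\end{corollary}

\section{Lower bounds} \label{s-lower}

Here we examine the two factors in Corollary~\ref{c-tv}(iii), one at a time.

\subsection{The dependence on $r$}

Let $M$ be a closed hyperbolic manifold obtained by integral surgery on the
figure-eight knot. The Chen-Yang conjecture is known for $M$, by work of Ohtsuki
\cite{Ohtsuki} (see also Wong and Yang \cite{WY}): as $r \to \infty$ through odd
values, $(2\pi/r)\log\tv_{r,2}(M)$ tends to the volume of $M$. This forces one
coordinate of $\tv_{r,2}(M)$ to be exponentially large. We show that in fact a
positive proportion of them are.

\begin{theorem} \label{t-size}
For an odd prime $r$, write $\tv_{r,2}(M) = \sum_{j=0}^{r-2}c_j\zeta^j$ with
$\zeta=e^{2\pi i/r}$ and $c_j \in \Q$. If $r$ is large, then $\Omega(r)$ of the
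$c_j$ have modulus $2^{\Omega(r)}$. In particular, computing $\tv_{r,2}(M)$
exactly takes time $\Omega(r^2)$.
\end{theorem}

\begin{proof}
We begin with a claim. \emph{For each $\theta>0$ there is a constant $C_\theta$
such that, for every large prime $r$ and all but at most $C_\theta$ values
$k \in \{1,\ldots,r-1\}$, we have $e^{-\theta r} \leq |(y)_2| \leq e^{\theta r}$
at $x=\zeta^k$ for all $0 \leq y<r$.}

To see this, let $\psi(a)=\log|1-e^{2\pi ia}|$, so that
$\log|(y)_2| = \sum_{j=1}^y\psi(2jk/r)$. The function $\psi$ is square
integrable on $[0,1]$ with mean zero. Choose a trigonometric polynomial $\psi_0$
with no constant term such that $\int_0^1|\psi-\psi_0|<\theta/2$. The only
singularities of $\psi$ are logarithmic ones at $0$ and $1$, so the Riemann sums
$\frac1r\sum_{j=1}^{r-1}|\psi-\psi_0|(j/r)$ converge to this integral.
Multiplication by $2k$ permutes the non-zero residues modulo $r$. So for large
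$r$, replacing $\psi$ by $\psi_0$ changes our sum by at most $\theta r/2$.

For each frequency $l$ of $\psi_0$ and each integer $B \geq 1$, the geometric sum
$\sum_{j=1}^y\zeta^{2ljk}$ has modulus at most $r/(2B)$, unless $2lk$ is
congruent modulo $r$ to an integer of modulus less than $B$. For large $r$, this
excludes at most $2B$ values of $k$ for each $l$. Taking $B$ large in terms of
$\psi_0$ and $\theta$ proves the claim.

Now put $c_{r-1}=0$, $\hat c_k=\sum_jc_j\zeta^{jk}$ and
$H=\max_{0 \leq k<r}|\hat c_k|$. There is a constant $\theta_0>0$ such that
$H \geq |\hat c_1| \geq e^{\theta_0r}$ for large $r$. Fix a triangulation of
$M$, let $d$ be the number of variables in Lemma~\ref{l-encode}, and take
$\theta=\theta_0/(2d)$. For $k \neq 0$, the number $\hat c_k$ is a Galois
conjugate of $\hat c_1$, and so is given by the formula of Lemma~\ref{l-encode}
with $\zeta^k$ in place of $\zeta$. By the claim, for large $r$ we have
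$|\hat c_k| \leq r^de^{d\theta r} \leq H/r$ for all but at most $C_\theta+1$
values of $k$.

Fourier inversion now gives $|c_j| \leq (C_\theta+2)H/r$ for every $j$. On the
other hand $\sum_j|c_j| \geq H$, and the $c_j$ with $|c_j|<H/(2r)$ contribute at
most $H/2$ to this sum. Hence at least $r/(2C_\theta+4)$ of the $c_j$ satisfy
$|c_j| \geq e^{\theta_0r}/(2r)$.
\end{proof}

\subsection{The dependence on $n$}

The \emph{randomised exponential time hypothesis} states that, for some $c>0$,
no bounded-error randomised algorithm decides 3SAT on $n$ variables in time
$2^{cn}$. It implies that the independent sets of a graph with $m$ arcs cannot
be counted in time $2^{o(m)}$ \cite[Theorem~1.2]{Dell}. We therefore need a
version of the \#P-hardness of $\tv_{4,1}$ \cite{BMS} in which the reduction has
linear size. For this we use the standard formula for the quantum invariants of
a graph manifold; compare \cite{Galindo}.

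\begin{theorem} \label{t-eth}
Under the randomised exponential time hypothesis, $\tv_{4,1}$ cannot be computed
in time $2^{o(n)}$, even for orientable manifolds.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a simple graph with $k$ nodes and $m \geq 1$ arcs. We may assume
that it is connected. For each node $i$ of degree $d_i$, take the product of a
circle and a sphere with $2d_i$ holes. For each arc $ij$, glue \emph{two}
boundary tori of the $i$th piece to two boundary tori of the $j$th piece, by the
map that exchanges the circle factors. The result is a closed oriented manifold
$M_\Gamma$. Triangulate each holed sphere with $O(d_i)$ triangles and three edges
on each boundary circle, and divide the fibre circle into three edges. The
gluings respect the product cell structures, so barycentric subdivision gives a
triangulation of $M_\Gamma$ with $O(m)$ tetrahedra.

We have $\tv_{4,1}=|\mathcal Z|^2$, where $\mathcal Z$ is the corresponding
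Witten-Reshetikhin-Turaev invariant with $\mathcal Z(S^2\times S^1)=1$
\cite[Chapter~VII]{Turaev}. Up to signs, its $S$-matrix on the colours $0,1,2$ is
\[ \mathcal S = \frac12\begin{pmatrix} 1&\sqrt2&1\\ \sqrt2&0&-\sqrt2\\
   1&-\sqrt2&1\end{pmatrix}. \]
In the formula for a graph manifold \cite[Chapter~X]{Turaev}, we sum over one
colour for each piece. A piece with $l$ holes and colour $a$ contributes
$\mathcal S_{0a}^{2-l}$, and each gluing contributes an entry of $\mathcal S$.
Up to a phase, then,
\[ \mathcal Z(M_\Gamma) = \sum_{a \in \{0,1,2\}^k}\
   \prod_{i}\mathcal S_{0a_i}^{\,2-2d_i}\prod_{\text{arcs } ij}\mathcal S_{a_ia_j}^{\,2}. \]
Only even powers occur, so the signs are irrelevant. We have $\mathcal S_{11}=0$,
and $\mathcal S_{ab}^2=4\,\mathcal S_{0a}^2\mathcal S_{0b}^2$ for all
$(a,b)\neq(1,1)$. So a term is non-zero exactly when the nodes of colour $1$ form
an independent set, and it then equals $4^m\prod_i\mathcal S_{0a_i}^2$. Since
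$\mathcal S_{01}^2 = \mathcal S_{00}^2+\mathcal S_{02}^2 = 1/2$, each independent
set contributes $2^{2m-k}$ in total. Hence $\Gamma$ has exactly
$2^{k-2m}\sqrt{\tv_{4,1}(M_\Gamma)}$ independent sets, and the theorem follows.
\end{proof}

\section{Other quantum invariants} \label{s-links}

Sections~\ref{s-rec} and~\ref{s-eval} use no topology, and they apply equally to
state sums on link diagrams. We take an oriented diagram in Morse position, with
both strands pointing downwards at every crossing.

\begin{corollary} \label{c-links}
Let $\mathcal L$ be a link, given by such a diagram with a total of $n$
crossings, maxima and minima.
\begin{enumerate}[(i)]
\item A non-zero recurrence for the coloured Jones polynomials of $\mathcal L$
(with all components coloured alike), together with initial values that
determine the whole sequence, can be computed in time $2^{O(n)}$.
\item The bounds of Corollary~\ref{c-tv} hold for the $r$th Kashaev invariant of
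$\mathcal L$. They also hold for the $SU(2)$ Witten-Reshetikhin-Turaev invariant
$\tau_r$ of the manifold given by surgery on $\mathcal L$ with the blackboard
framing, up to its standard normalising factor.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the $R$-matrix state sum of Kirby and Melvin \cite{KM}, with $x$ equal to
their variable $t$. Cut the diagram into $O(n)$ segments at its crossings and
extrema. A state gives each segment a weight vector, which we record as a pair
$(a,a') \in \N^2$ such that $a+a'+1$ is the dimension of the representation. A
positive crossing has a further index $l \in \N$. It sends the labels $(a,a')$
and $(b,b')$ to $(b-l,b'+l)$ and $(a+l,a'-l)$, with weight
\[ \pm\,x^{Q}\,\frac{(a+l)_4\,(b'+l)_4}{(l)_4\,(a)_4\,(b')_4}, \]
where $Q$ is a fixed integer quadratic polynomial in the indices and the sign is
$-1$ to a linear power. Negative crossings have weights of the same shape, and
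extrema contribute powers of $x$ with linear exponents. As in
Lemma~\ref{l-encode}, we introduce a variable for every index and every argument
of a factorial. All of these are smaller than the largest dimension in use.

Imposing $a+a'=N$ on each segment gives a hypergeometric sum of size $O(n)$ with
$c=4$, whose $N$th term is the $(N+1)$-dimensional coloured Jones polynomial.
Correcting the framing adds only $O(n)$ to the size. Part~(i) now follows from
Theorem~\ref{t-rec}.

If we cut one outer strand open and fix its end labels, then $F_{r-1}$ at
$\omega=e^{\pi i/(2r)}$ is the Kashaev invariant \cite{MM}. For $\tau_r$ we
instead give each component its own dimension $k \in \{1,\ldots,N\}$, with the
extra weight $x^{-2k}(k)_4/(k-1)_4$, which is proportional to the quantum
dimension. Then $F_{r-1}(\omega)$ is the surgery sum that defines $\tau_r$
\cite{KM}, up to normalisation. In both cases $\omega^4$ has order $r$, so
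Theorem~\ref{t-eval} applies with $R=4r$.
\end{proof}

Two questions remain. The first is whether the method can be made practical. We
have made no attempt to economise on variables or on the degree $D$, and the
recurrence that we find need not have minimal order. The second is whether
Corollary~\ref{c-tv} extends to Turaev-Viro invariants of higher rank. By
Theorem~\ref{t-eval}, it would be enough to express their state sums as
hypergeometric sums of size $O(n)$.

\end{document}
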